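\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Afp}{\mathbb{A}_f^p}
\newcommand{\Sh}{\mathscr{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
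\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gd}{G^{\mathrm{der}}}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\numberwithin{equation}{section}
\begin{document}

\title{A Short Proof of the Hecke Orbit Theorem for PEL Type Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Shimura variety of PEL type A or C, at any unramified prime $p$ of good
reduction, we show that the closure of a prime-to-$p$ Hecke orbit in its central
leaf is a union of connected components. The density theorem of L.~X.~Xiao
follows, with no condition on the splitting of $p$ or on common slopes. The proof
invokes neither orbital rigidity nor the parabolicity theorem. The irreducibility
statement that accompanies Xiao's theorem is false in general. We give a
counterexample and prove a corrected version.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

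\subsection{Motivation and history.}
A prime-to-$p$ isogeny does not change the Barsotti--Tate group of an abelian
variety. The prime-to-$p$ Hecke orbit $H^p(x)$ of a point $x$ on a Shimura
variety in characteristic $p$ therefore stays inside the central leaf $C(x)$,
where that group is geometrically constant. Chai and Oort conjectured that the
orbit is dense in the leaf.

For Siegel modular varieties, Chai treated ordinary points \cite{Cha95}, and
Chai and Oort treated all points (see \cite{Cha05a}). Xiao \cite{Xia20} adapted
their method to PEL types A and C, for Newton strata that contain a
hypersymmetric point. After van Hoften's work on the ordinary locus \cite{vH24},
D'Addezio and van Hoften \cite{DvH} proved the conjecture for Hodge type and
$p>2$, using the theorem of Kret and Shin \cite{KS} on connected components.

The proof in \cite{DvH} is the most direct one we know of, and it is the closest
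to ours; see \cite{DA26} for a recent account. It rests on four substantial
results: the orbital rigidity theorem of Chai and Oort, the parabolicity theorem
\cite{DA23}, a local refinement of parabolicity, and a bound on monodromy
obtained from Cartier--Witt stacks. In the PEL case we give a proof that cites
none of them.

\subsection{Overview of results.}
Let $k$ be an algebraically closed field of characteristic $p$, where $p=2$ is
allowed. Let $B$ be the simple algebra of the PEL datum, $F$ its center and $G$
the similitude group. A point $x$ is \emph{$B$-hypersymmetric} if
$\End_B(A_x)\otimes\Q_p=\End_B(A_x[p^\infty])\otimes\Q_p$. The projection to
$\Gab=G/\Gd$ induces a homomorphism $\delta$ from $\Aut(A_x[p^\infty])$ to the
maximal compact subgroup $\Gab(\Z_p)$. It records the similitude factor and, in
type A, the determinant. We write $i(x)$ for the index of its image.

\begin{thm}\label{main}
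Let $\Sh$ be the reduction over $k$ of a Shimura variety of PEL type A or C at
an unramified prime $p$ of good reduction. Let $\cN^0$ be an irreducible
component of a Newton stratum $\cN$, and assume that $\cN^0$ contains a
$B$-hypersymmetric point. Let $x\in\cN^0(k)$.
\begin{enumerate}
\item $H^p(x)\cap\cN^0$ is dense in $C(x)\cap\cN^0$.
\item If $\cN$ is not basic, then $C(x)\cap\cN^0$ has at most $i(x)$ irreducible
components. In particular, it is irreducible if $i(x)=1$.
\end{enumerate}
\end{thm}

Part (1) is the density assertion of \cite[Theorem 7.1]{Xia20}, without the
second hypothesis made there. That theorem also asserts that $C(x)\cap\cN^0$ is
irreducible whenever $\cN$ is not basic. \emph{This assertion is false}, so part
(2) takes its place. In Appendix \ref{app} we give an example that satisfies all
the hypotheses of \cite{Xia20} and has at least seven components. The role of the
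index $i(x)$ was discovered by van Hoften and Xiao \cite{vHX}, who give an
example with $i(x)>1$ due to R.~Zhou.

\subsection{Overview of strategy.}
As usual, there is a discrete part and a continuous part. The discrete part is
the weak approximation argument of \cite{CO11} and \cite[\S5]{Xia20}, and it is
the only place where the hypersymmetric point is used.

The continuous part says that a closed Hecke-stable subset $Z$ of a leaf is open
in the leaf. We keep the plan of Chai that is followed in \cite{vH24,DvH}: show
that $Z$ is linear, and play this against large $p$-adic monodromy. Both halves
become short.

\begin{itemize}
\item \emph{Linearity.} The perfect Igusa variety is a torsor over the leaf, and
its structure group commutes with the Hecke action. A minimal closed Hecke-stable
subscheme of it is therefore a torsor under a subgroup scheme $\cG$, and it is
reduced by minimality (Proposition \ref{torsor}). The argument is the one that
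proves the torsor theorem of Picard--Vessiot theory \cite[Chapter 1]{vdPS}. It
replaces orbital rigidity.
\item \emph{Monodromy.} The only consequence of overconvergence that we need is
an inequality of slopes (Lemma \ref{slopes}). It is a form of the minimal slope
theorem of Tsuzuki \cite{Tsu23} and D'Addezio \cite{DA23}, which goes back to de
Jong \cite{dJ98}. We prove it directly, in every dimension, from Dwork's
observation that a left inverse of Frobenius improves convergence \cite{Dwo60}.
It is applied at the generic point of $Z$, so local monodromy groups do not
appear.
\end{itemize}

Together these show that $\cG$ contains a congruence subgroup of the
infinitesimal part of the structure group. A reduced subscheme with so many
infinitesimal symmetries must lie over an open subset of the leaf.

The main outside inputs are the basic theory of Igusa varieties, the theory of
weights and weak approximation. We state them where they are needed. No result
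of \cite{Xia20} or \cite{DvH} is used.

\subsection{Paper outline.}
Section \ref{prelim} fixes notation and recalls Igusa varieties. Section
\ref{mono} proves the monodromy statements. Sections \ref{disc} and \ref{cont}
treat the discrete and continuous parts, and Section \ref{final} combines them.

\section{Preliminaries}\label{prelim}

\subsection{Shimura varieties of PEL type.}
Put $\F=\overline{\F}_p$ and $L=W(\F)[1/p]$. We use Kottwitz's moduli problem
\cite[\S5]{Kot92} for a datum $(B,\cO_B,*,V,(\cdot,\cdot),h)$ of type A or C that
is unramified at $p$. The group $G$ is connected and splits over $L$, and $\Gd$
is simply connected. Let $\Sh$ be the special fiber at a sufficiently small level
$K^p$, and let $A$ be the universal abelian scheme. Both are defined over a
finite field. Isomorphisms and quasi-isogenies are required to respect the
$\cO_B$-action, and to respect the polarization up to a scalar.

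\subsection{Hecke symmetries.}
The limit $\Sh_\infty$ over all prime-to-$p$ levels is a $K^p$-torsor over $\Sh$,
and $G(\Afp)$ acts on it. A subscript $\infty$ will denote pullback to
$\Sh_\infty$. A subset $Z\subseteq\Sh$ is \emph{Hecke-stable} if $Z_\infty$ is
stable under $G(\Afp)$. Hecke correspondences are finite \'etale, so this
property passes to the closure of $Z$. If $Z$ is a subvariety, it also passes to
the singular locus and to the union of the irreducible components of any given
dimension.

\subsection{Central leaves and Igusa varieties.}\label{igusa}
Central leaves are smooth, equidimensional and Hecke-stable \cite{Oor04,Man05}.
A Newton stratum $\cN$ is basic exactly when $A_x[v^\infty]$ is isoclinic for
$x\in\cN$ and every prime $v\mid p$ of $F$. Each $\cN$ contains a leaf $C_b$ over
$\F$ whose Barsotti--Tate group $\X=\X_1\oplus\dots\oplus\X_r$ is completely
slope divisible, with the $\X_i$ isoclinic of distinct, ordered slopes. Let $N$
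be the covariant isocrystal of $\X$, and let $\mathfrak n\subseteq\End_L(N)$ be
the part of negative slope. We use three standard facts.

\smallskip\noindent
\textbf{(A) Endomorphisms} \cite[Lemmas 4.1.7, 4.1.8, Corollary 4.1.10]{CS17}.
The functor $R\mapsto\End(\X_R)$ on $\F$-algebras consists of triangular
matrices. Its diagonal entries are the profinite sets $\End(\X_i)$. Its strictly
triangular part is the Tate module $T_p\cH$ of a connected Barsotti--Tate group
$\cH$ with isocrystal $\mathfrak n$.

The last identification is constructed from \cite[Theorem A]{SW13} and has the
following meaning. For semiperfect $R$ put $\BB(R)=A_{\mathrm{cris}}(R)[1/p]$. An
element of $T_p\cH(R)$, viewed as a map $\Q_p/\Z_p\to\cH_R$, has a period in
$\mathfrak n\otimes\BB(R)$. This period is the endomorphism that the element
induces on $N\otimes\BB(R)$.

Consequently the automorphism group scheme of $\X$ with its extra structure is
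$\cA=\cA(\F)\ltimes\cU$. Here $\cA(\F)$ is profinite, and
$\cU\subseteq1+T_p\cH$ has a single point.

\smallskip\noindent
\textbf{(B) The Igusa variety}
\cite[Proposition 4.3.3, Corollaries 4.3.5, 4.3.9]{CS17}.
The scheme $\Ig$ of isomorphisms $A[p^\infty]\cong\X$ is perfect, and
$\Ig\to C_b$ is an fpqc $\cA$-torsor. In particular this map is integral and
faithfully flat. The actions of $\cA$ and $G(\Afp)$ on $\Ig_\infty$ commute.

\smallskip\noindent
\textbf{(C) The product structure} \cite[\S5]{Man05}, \cite[Theorem 5.3]{Oor04}.
Let $\cM$ be the reduced Rapoport--Zink space of $\X$. A point $m\in\cM(k)$ is a
quasi-isogeny between $\X$ and a group $\X_m$. Modifying the abelian variety of
$z\in\Ig(k)$ along $m$ gives a point $\pi(z,m)\in\cN(k)$. The map $\pi(\cdot,m)$
is Hecke-equivariant, and its image is the leaf of $\X_m$. There are a closed
subscheme $\cM'\subseteq\cM$ of finite type and a finite level $T$ of the tower
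$\Ig\to C_b$ such that $\pi$ induces a finite surjective morphism
\[T\times\cM'\longrightarrow\cN.\]
Here $T\to C_b$ is a finite \'etale cover composed with a power of Frobenius, and
$G(\Afp)$ acts on $T_\infty$. In particular every leaf in $\cN$ has dimension
$\dim T$.

\section{Monodromy}\label{mono}

In this section $\cN$ is not basic, and $Z\subseteq\cN$ is a nonempty smooth
locally closed Hecke-stable subvariety over $\F$. Let $\Sigma$ be the finite set
consisting of $p$ and the primes $\ell$ for which $\Gd_{\Q_\ell}$ has an
anisotropic simple factor. For $\ell\notin\Sigma$, the group $\Gd(\Q_\ell)$ is
generated by unipotent elements \cite[Theorem 7.6]{PR94}.

\subsection{$\ell$-adic monodromy.}
The following argument is a variant of Chai's \cite{Cha05b}.

\begin{prop}\label{ladic}
For $\ell\notin\Sigma$, the geometric $\ell$-adic monodromy group of each
connected component $Z^0$ of $Z$ contains an open subgroup of $\Gd(\Q_\ell)$.
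\end{prop}

\begin{proof}
Work over a field $\F_q$ over which all components of $Z$ are defined and $Z^0$
has a rational point $y$. Let $\Delta\subseteq G(\Afp)$ be the stabilizer of a
connected component of $Z_\infty$ above $Z^0$. The projection $\Pi$ of
$\Delta\cap K^p$ to $G(\Q_\ell)$ is the arithmetic monodromy group of $Z^0$. Let
$\mathbf H$ be the identity component of its Zariski closure. It is reductive,
because geometric monodromy acts semisimply \cite[3.4.1(iii)]{Del80} and the
Frobenius endomorphism $\Fr$ of $A_y$ is semisimple. Hence there is an orthogonal
projector $e$ of $\End(V_{\Q_\ell})$ onto $\Lie\mathbf H$ for the trace form.

The group $\Delta$ commensurates $\Delta\cap K^p$, so it normalizes $\mathbf H$
and fixes $e$. The set $\Delta\backslash G(\Afp)/K^p$ embeds in $\pi_0(Z)$, so it
is finite. The $G(\Q_\ell)$-orbit of $e$ is therefore bounded. A bounded
polynomial on $\Q_\ell$ is constant, so every unipotent one-parameter subgroup
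fixes $e$. Thus $\Lie\mathbf H$ is an ideal of $\Lie G$.

Suppose that this ideal misses a simple factor of $\Lie\Gd$ over
$\overline\Q_\ell$. Then $\mathbf H$ centralizes that factor, so it acts by
scalars on $V\otimes_{F,\tau}\overline\Q_\ell$ for some embedding $\tau$. Some
power $\Fr^n$ lies in $\mathbf H$, and
$F[\Fr^n]\otimes_{F,\tau}\overline\Q_\ell$ acts faithfully on this space. So
$\Fr^n\in F$. Then every $A_y[v^\infty]$ is isoclinic, which is a contradiction.

Hence $\mathbf H\supseteq\Gd$. The algebras $\Lie\Pi$ and $\Lie\mathbf H$ have
the same derived algebra \cite[Corollary 7.9]{Bor91}. The geometric monodromy
group is closed and contains the commutators of $\Pi$, so its Lie algebra
contains $\Lie\Gd$.
\end{proof}

\subsection{An inequality of slopes.}
Let $L_q=W(\F_q)[1/p]$, with $|p|=1/p$. For a series $g=\sum g_ix^i$ in
$x=(x_1,\dots,x_d)$ put $|g|_\rho=\sup|g_i|\rho^{|i|}$ and $|g|=|g|_1$. Let $\cR$
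be the ring of series over $L_q$ with $|g|_\rho<\infty$ for some $\rho>1$. Let
$\cE\supseteq\cR$ be the completion of $L(x)$ for the Gauss norm $|\cdot|$. Let
$\sigma$ act by Frobenius on coefficients and by $x_j\mapsto x_j^p$.

A \emph{$\varphi$-module} over $\cR$ or $\cE$ is a finite projective module $E$
with a $\sigma$-linear map $\varphi$ that induces $\sigma^*E\cong E$. Its slopes
are the generic ones, computed over $W(\overline{\F(x)})[1/p]$.

\begin{lem}\label{slopes}
Let $E\neq0$ be a $\varphi$-module over $\cR$ and $Q$ a $\varphi$-module over
$\cE$, with largest slopes $\lambda_E$ and $\lambda_Q$. If there is an injective
$\cR$-linear map $f:E\to Q$ commuting with $\varphi$, then
$\lambda_E\le\lambda_Q$.
\end{lem}

\begin{proof}
The monomials $x^i$ with $i\in[0,p^n)^d$ form a basis of $\cR$ over
$\sigma^n(\cR)$, and an orthonormal basis of $\cE$ over $\sigma^n(\cE)$. So each
element $v$ of a $\varphi$-module has a unique expansion
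\[v=\sum_{i\in[0,p^n)^d}x^i\varphi^n(\psi_{n,i}v).\]
The operators $\psi_{n,i}$ commute with $f$, and
$\psi_{n+1,i+p^nj}=\psi_{1,j}\psi_{n,i}$. If $\Phi_n$ is the matrix of
$\varphi^n$ in a basis over $\cE$, then $\max_i|\psi_{n,i}v|=|\Phi_n^{-1}v|$. By
the Dieudonn\'e--Manin theorem $|\Phi_n^{-1}|\asymp p^{n\lambda}$, where
$\lambda$ is the largest slope. Thus, for a finite generating set $S$ of $E$ and
any norms on $E\otimes\cE$ and $Q$,
\begin{equation}\label{growth}
a_n:=\max_{i,\,v\in S}|\psi_{n,i}v|\asymp p^{n\lambda_E},\qquad
\max_{i,\,v\in S}|f(\psi_{n,i}v)|=O(p^{n\lambda_Q}).
\end{equation}

Write $E$ as a direct summand of some $\cR^s$, and use the induced norms. There
are matrices $\Phi,\Psi$ over $\cR$ with $\varphi(v)=\Phi\sigma(v)$ and
$\Psi\varphi(v)=\sigma(v)$ for $v\in E$. Choose $\rho>1$ and $c$ such that
$|\Phi|\le c$, $|\Psi|_\rho\le c$, and $|v|_\rho<\infty$ for $v\in S$. From
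$v=\sum_jx^j\Phi\sigma(\psi_{1,j}v)$ and $\Psi v=\sum_jx^j\sigma(\psi_{1,j}v)$
we get
\[|v|\le c\max_j|\psi_{1,j}v|,\qquad|\psi_{1,j}v|_{\rho^p}\le c\,|v|_\rho .\]
Comparing coefficients also gives $|w|_\rho^p\le|w|^{p-1}|w|_{\rho^p}$ for every
$w$. Put $b_n=\max_{i,\,v\in S}|\psi_{n,i}v|_\rho$. These inequalities give
$a_n\le ca_{n+1}$ and $b_{n+1}^p\le c\,a_{n+1}^{p-1}b_n$, whence
\[(b_{n+1}/a_{n+1})^p\le c^2\,b_n/a_n .\]
So $b_n/a_n$ is bounded, say by $c'$.

Since $L_q$ is locally compact, the set $\{w\in E:|w|=1,\ |w|_\rho\le c'\}$ is
compact for $|\cdot|$. The map $f$ is injective, and it is continuous because it
extends linearly to $E\otimes\cE$. So $|f|\ge\epsilon$ on this set for some
$\epsilon>0$. A vector $w=\psi_{n,i}v$ with $v\in S$ and $|w|=a_n$ lies in the
set after scaling by a power of $p$. Hence $|f(w)|\ge\epsilon a_n$, and
\eqref{growth} gives $\lambda_E\le\lambda_Q$.
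\end{proof}

\subsection{Crystalline monodromy.}\label{crys}
Choose a connected nonempty affine open $Y\subseteq Z$ with a finite \'etale map
to $\mathbb A^d$; this is possible by \cite{Ked05}. Choose $\F_q$ so that these
data and a point $y\in Y$ are defined over it. Put $\Omega=\F(Y)$. Let $\cR_Y$ be
the Monsky--Washnitzer algebra of $Y/\F_q$, which is finite \'etale over $\cR$.
Then $\cE_Y=\cR_Y\otimes_\cR\cE$ is the unramified extension of $\cE$ with
residue field $\Omega$. The map $\sigma$ extends to both rings, and $\cE_Y$
embeds $\sigma$-equivariantly in $\mathbf L=W(\overline\Omega)[1/p]$.

The covariant Dieudonn\'e isocrystal of $A|_Y$ is overconvergent \cite{Ete02}.
It is thus given by a $\varphi$-module $M$ over $\cR_Y$ with a connection
$\nabla$. Let $\mathfrak g\subseteq\End_B(M)$ be the Lie algebra of endomorphisms
that are skew for the polarization.

We use two standard consequences of the theory of weights
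\cite{Del80,Ked06,AC18}; see \cite[\S\S3.4--3.5]{DA20}. First, a pure
overconvergent $F$-isocrystal on $Y/\F_q$ is semisimple as an overconvergent
isocrystal. Second, if a lisse $\ell$-adic sheaf has the same Frobenius
polynomials, then its geometric invariants have the same dimension as the space
of horizontal sections of the isocrystal.

\begin{prop}\label{normal}
Let $\mathfrak h\subseteq\End_B(M)\otimes\cE_Y$ be a subspace stable under
$\varphi$ and $\nabla$. Then the negative slope part $\mathfrak g^{<0}$ of
$\mathfrak g\otimes\mathbf L$ normalizes $\mathfrak h\otimes\mathbf L$.
\end{prop}

\begin{proof}
As in \cite{DA23}, we pass to a line. Let $m=\dim\mathfrak h$, let
$E=\bigwedge^m\End_B(M)$, and let
$\mathfrak l=\bigwedge^m\mathfrak h\subseteq E\otimes\cE_Y$.

\textbf{Step 1.} We show that every subisocrystal of $E$ is stable under
$\mathfrak g$. The traces of the endomorphisms $b\,\Fr^n$, for $b\in B$, are the
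same in all cohomology theories. So $E$ is pure, and it has the same Frobenius
polynomials as the $\ell$-adic sheaf attached to $E_0=\bigwedge^m\End_B(V)$. The
center of $G$ acts trivially on $E_0$. By Proposition \ref{ladic} and the second
fact above,
\[\dim\End(E)^{\nabla}=\dim\End(E_0)^G.\]
Over $\overline L_q$, the fiber $M_y$ with its $B$-action and pairing is
isomorphic to $V$ \cite[\S3]{Kot92}, and the monodromy group of $(M,\nabla)$ lies
in $G$. So every $G$-invariant endomorphism of $E_y$ is the fiber of a horizontal
one. By dimension, the converse holds too. Hence a horizontal endomorphism of $E$
commutes with $\mathfrak g$ at $y$, and therefore everywhere. By semisimplicity,
every subisocrystal is the image of such an endomorphism.

\textbf{Step 2.} The kernel of the natural map $E^\vee\to\mathfrak l^\vee$ is
stable under $\varphi$ and $\nabla$. A finitely generated $\cR_Y$-module with
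connection is projective, so this kernel is a sub-$F$-isocrystal. Let
$E'\subseteq E$ be its annihilator. Then $\mathfrak l\subseteq E'\otimes\cE_Y$,
and $E'^\vee$ injects into $\mathfrak l^\vee$.

Restriction of scalars along the finite \'etale maps $\cR\to\cR_Y$ and
$\cE\to\cE_Y$ preserves $\varphi$-modules and their sets of slopes. By Lemma
\ref{slopes}, every slope of $E'$ is therefore at least the slope $\lambda$ of
$\mathfrak l$. By Step 1, the action of $\mathfrak g$ gives a
$\varphi$-equivariant map
$\mathfrak g^{<0}\otimes\mathfrak l\to E'\otimes\mathbf L$. All slopes of its
source are less than $\lambda$, so it is zero. Thus $\mathfrak g^{<0}$ kills the
line $\mathfrak l$, and so it normalizes $\mathfrak h\otimes\mathbf L$.
\end{proof}

\section{The discrete part}\label{disc}

Let $\cN^0$ be an irreducible component of $\cN$, let $x\in\cN^0(k)$, and put
$C=C(x)$. By \S\ref{igusa}(C), $\cN^0=\pi(T^0\times\cM^0)$ for some irreducible
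components $T^0$ of $T$ and $\cM^0$ of $\cM'$. Let $\cM^0_C$ be the set of
$m\in\cM^0(k)$ with $\X_m\cong A_x[p^\infty]$. For such $m$, the subset
$C^m=\pi(T^0\times\{m\})$ of $C$ is closed, irreducible and of full dimension. So
it is a connected component of $C$, and
\begin{equation}\label{union}
C\cap\cN^0=\bigcup_{m\in\cM^0_C}C^m .
\end{equation}

\begin{thm}\label{discrete}
Suppose that $\cN^0$ contains a $B$-hypersymmetric point.
\begin{enumerate}
\item There is a prime-to-$p$ Hecke orbit that meets every $C^m$.
\item If $\cN$ is not basic, there are at most $i(x)$ distinct components $C^m$.
\end{enumerate}
\end{thm}

We use weak approximation in the following form
\cite[Th\'eor\`eme 3.3, Corollaire 3.5]{San81}. Let $I$ be a connected reductive
$\Q$-group that splits over an unramified extension of $\Q_p$. Then the closure
of $I(\Q)$ in $\prod_{\ell\in\Sigma}I(\Q_\ell)$ contains $I(\Q_p)\times\{1\}$.

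\begin{proof}
(1) Write the hypersymmetric point as $\pi(z,m_0)$, with $z\in\Ig_\infty(k)$
above $T^0$. Then $A_z$ is also $B$-hypersymmetric. Let $I$ be the $\Q$-group of
its self-quasi-isogenies. By hypersymmetry, $I(\Q_p)$ is the full group of
self-quasi-isogenies of $\X$. In particular $I_L$ is a Levi subgroup of the split
group $G_L$, so weak approximation applies to $I$.

The group $I(\Q_p)$ acts on $\cM(k)$ with open stabilizers $\Aut(\X_m)$, and
$\cM^0_C$ lies in one orbit. So $\cM_C^0$ lies in one orbit of $I(\Q)$. For
$\gamma\in I(\Q)$, let $g_\gamma\in G(\Afp)$ be the action of $\gamma^{-1}$ on
the prime-to-$p$ Tate module. The quasi-isogeny $\gamma$ shows that
\begin{equation}\label{swap}
\pi(z,\gamma m)=\pi(zg_\gamma,m).
\end{equation}
Hence the points $\pi(z,m)\in C^m$ all lie in one Hecke orbit.

(2) We first check that $\Gd(\Q_\ell)$ acts trivially on $\pi_0(T_\infty)$ for
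$\ell\notin\Sigma$. Take a level $K_\ell K^\ell$, and consider the tower above
$T$ obtained by shrinking $K_\ell$ only. By Proposition \ref{ladic} for $C_b$,
the monodromy groups of the finitely many components of $T$ contain a common open
subgroup of $\Gd(\Q_\ell)$. We may take it normal in $K_\ell$, and then it acts
trivially on $\pi_0$ of the tower. So the kernel of the action of $\Gd(\Q_\ell)$
on this set is open and normal. Every unipotent element has conjugates arbitrarily
close to $1$, so the kernel is the whole group. Shrinking $K^\ell$ proves the
claim.

Fix $m\in\cM_C^0$, and let $m'=jm\in\cM^0_C$ with $j\in I(\Q_p)$. The height of
the universal quasi-isogeny at each $v\mid p$ is constant on $\cM^0$. So the
similitude factor and the $F$-determinant of $j$ are units, and the image
$\delta(j)$ of $j$ in $\Gab(\Q_p)$ lies in $\Gab(\Z_p)$. Its class modulo
$\delta(\Aut(\X_m))$ depends only on $m'$. It suffices to show that
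$C^{m'}=C^{m''}$ when $m'$ and $m''$ have the same class.

In that case $m''\in I^1(\Q_p)m'$, where $I^1=\ker(I\to\Gab)$. Over $L$ this
group is a Levi subgroup of $\Gd$. Weak approximation gives $\gamma\in I^1(\Q)$
with $\gamma m'=m''$ and with $\gamma$ close to $1$ at the primes of
$\Sigma\setminus\{p\}$. Then $g_\gamma$ is a finite product of elements of groups
$\Gd(\Q_\ell)$ with $\ell\notin\Sigma$, times an element of $K^p$. So $zg_\gamma$
lies above $T^0$. By \eqref{swap}, the components $C^{m''}$ and $C^{m'}$ meet,
and so they are equal.
\end{proof}

\section{The continuous part}\label{cont}

No hypersymmetric point is needed in this section.

\begin{thm}\label{continuous}
A closed Hecke-stable subset of a central leaf $C$ over $k$ is a union of
connected components of $C$.
\end{thm}

Until \S\ref{endproof} we work over $\F$, and $Z$ is a minimal nonempty closed
Hecke-stable subset of $C_b$. Its singular locus is Hecke-stable, so $Z$ is
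smooth.

\subsection{A reduced torsor.}

\begin{prop}\label{torsor}
There are a reduced closed subscheme $P\subseteq\Ig$ with image $Z$ and a closed
subgroup scheme $\cG\subseteq\cA$ with the following property. For every
$\F$-algebra $R$, every $w\in P(R)$ and every $g\in\cA(R)$,
\[gw\in P(R)\iff g\in\cG(R).\]
\end{prop}

\begin{proof}
The scheme $\Ig_\infty$ is quasi-compact. By Zorn's lemma, the preimage of $Z$
contains a minimal nonempty closed $G(\Afp)$-stable subscheme $P_\infty$. It is
reduced by minimality. Being $K^p$-stable, it is the preimage of a reduced closed
subscheme $P\subseteq\Ig$. The image of $P$ is closed and Hecke-stable, so it is
$Z$. Since $P_\infty$ is integral over $Z$, it has an $\F$-point $z$.

By minimality, the structure sheaf $\cO$ of $P_\infty$ is a simple object of the
category of $G(\Afp)$-equivariant quasi-coherent sheaves. Its endomorphism ring
is $\F$: if $f$ is an invariant function, then $f-f(z)$ generates a proper
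invariant ideal and so vanishes. Hence every subobject of $\cO(\cA)\otimes_\F\cO$
has the form $J\otimes_\F\cO$ for a subspace $J\subseteq\cO(\cA)$.

The ideal of the closed subscheme $\{(g,w):gw\in P_\infty\}$ of
$\cA\times P_\infty$ is such a subobject, because $\cA$ commutes with $G(\Afp)$.
So this subscheme is $\cG\times P_\infty$ for a closed subscheme
$\cG\subseteq\cA$. The stated equivalence follows by descent to level $K^p$.
Applying it to $1\cdot z$, $g(hz)$ and $g^{-1}(gz)$ shows that $\cG$ is a
subgroup.
\end{proof}

\subsection{The structure group is large.}

\begin{lem}\label{dieudonne}
To each closed subgroup scheme $\cL\subseteq T_p\cH$ one can attach a
subisocrystal $\mathfrak n(\cL)\subseteq\mathfrak n$ with the following
properties.
\begin{enumerate}
\item For semiperfect $R$, the elements of $\cL(R)$ act on $N\otimes\BB(R)$
through $\mathfrak n(\cL)\otimes\BB(R)$.
\item For $R=\cO_{\mathbb C_p}/p$, they span $\mathfrak n(\cL)$ over the fraction
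field of the domain $\BB(R)$.
\item If $\mathfrak n(\cL)\subseteq\mathfrak n(\cL')$, then
$p^j\cL\subseteq\cL'$ for some $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Dieudonn\'e theory to the images of $\cL$ in the groups $\cH[p^n]$ and pass
to the limit. This identifies closed subgroups of $T_p\cH$ with Dieudonn\'e
submodules of the covariant module of $\cH$. Define $\mathfrak n(\cL)$ by
inverting $p$. Then (3) is clear. The saturation of the submodule gives a
Barsotti--Tate subgroup $\cH'\subseteq\cH$ with isocrystal $\mathfrak n(\cL)$,
and $p^jT_p\cH'\subseteq\cL\subseteq T_p\cH'$ for some $j$. Now (1) follows from
\S\ref{igusa}(A). For (2), lift $\cH'$ to $W(\F)$. The periods of the Tate module
of the lift already span, by the crystalline comparison theorem \cite{Fon82}.
\end{proof}

Let $\cU_n\subseteq\cU$ be the subgroup that acts trivially on $\X[p^n]$.

\begin{prop}\label{large}
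The group $\cG$ contains $\cU_n$ for some $n$.
\end{prop}

\begin{proof}
If $\cN$ is basic, there is no nonzero strictly triangular $\cO_B$-linear
endomorphism, so $\cU=1$. Assume that $\cN$ is not basic.

\textbf{Step 1: the Lie algebra of $\cG$.} Put $\cG^0=\cG\cap\cU$, so that
$\cG=\cG(\F)\ltimes\cG^0$. Let $\cK\subseteq T_p\cH$ be the closed subgroup of
$\cO_B$-linear skew elements. For every $R$, the algebra $T_p\cH(R)$ is
torsion-free, and any product of $r$ of its elements vanishes. So $\exp$ and
$\log$ are polynomials. With $a=r!$, the map $X\mapsto\exp(aX)$ is a morphism
$\cK\to\cU$. Let $\mathcal Y\subseteq\cK$ be the preimage of $\cG^0$, and let
$\cL\subseteq\cK$ be the stabilizer of $\mathcal Y$ under translation. Then $\cL$
is a closed subgroup scheme, it is contained in $\mathcal Y$, and it is
normalized by $\cG$.

We claim that there is an integer $e>0$ with $e\log g\in\cL(R)$ for all
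$g\in\cG^0(R)$. Consider the free nilpotent group of class $r$ on two letters
$g,h$. The Mal'cev coordinates of $\exp(\log h+t\log g)$ are rational polynomials
in $t$ that are integral at $t=0$. So this element is a word in $g$ and $h$
whenever the integer $t$ is sufficiently divisible. Take $h=\exp(aX)$ with
$X\in\mathcal Y$, and take $t=\pm ae$ with $e$ sufficiently divisible. We find
that $X\pm e\log g\in\mathcal Y$, which proves the claim.

It follows that $\cL(R)\otimes\Q=\Q\cdot\log\cG^0(R)$. For $g\in\cG^0(R)$ this
vector space is stable under $\Ad g$, hence under $\ad(\log g)=\log(\Ad g)$. So
it is a Lie algebra. Put
\[\mathfrak s=\mathfrak n(\cL)\ \subseteq\ \mathfrak u=\mathfrak n(\cK).\]
By Lemma \ref{dieudonne}(1) and (2), $\mathfrak s$ is a Lie algebra, and
$\mathfrak u$ consists of $B$-linear skew endomorphisms. (In the language of
\cite{DvH}, $\mathfrak s$ is a Dieudonn\'e--Lie algebra.)

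Let $\nu\in\End_B(N)$ multiply each isoclinic summand of $N$ by its slope. Then
$\ad\nu$ multiplies each isoclinic summand of $\End(N)$ by its slope. So
\[\mathfrak h_0=\mathfrak s\oplus L\nu\]
is both a subisocrystal and a Lie subalgebra of $\End_B(N)$. For semiperfect $R$,
the group $\cG(R)$ normalizes $\mathfrak h_0\otimes\BB(R)$. Indeed, the profinite
factor $\cG(\F)$ fixes $\nu$ and normalizes $\mathfrak s$, while $\cG^0(R)$ acts
through $\exp(\mathfrak s\otimes\BB(R))$.

\textbf{Step 2: descent to the generic point of $Z$.} Use the notation of
\S\ref{crys}. Let $\Lambda$ be the ring of integers of $\cE_Y$, let
$\Lambda'=W(\overline\Omega)$, and let $M_\Lambda$ be the value on $\Lambda$ of
the Dieudonn\'e crystal of $A$. Choose $\xi\in P(\overline\Omega)$ above the
generic point of $Y$. It identifies $M\otimes\mathbf L$ with $N\otimes\mathbf L$.
So $\mathfrak h_0\otimes\mathbf L$ cuts out a direct summand $\mathfrak h'$ of
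$\End(M_\Lambda)\otimes\Lambda'$. We show that $\mathfrak h'$ descends to a
$\nabla$-stable summand over $\Lambda$. This is an elementary case of descent for
crystals; compare \cite{Dri}.

Let $\partial=\partial/\partial x_i$. Make $\Lambda[\varepsilon]$, with
$\varepsilon^2=0$, a $\Lambda$-algebra on the left by $c\mapsto c$ and on the
right by $c\mapsto c+\varepsilon\,\partial c$. Let $D$ be the $p$-adic completion
of $\Lambda'\otimes_\Lambda\Lambda[\varepsilon]\otimes_\Lambda\Lambda'$. It is
$p$-torsion-free, and it is a divided power thickening of the semiperfect ring
\[R=D/(p,\varepsilon)=\overline\Omega\otimes_\Omega\overline\Omega .\]
So it receives a map from $A_{\mathrm{cris}}(R)$. The value on $D$ of the crystal
of $A_R$ is the pullback of $M_\Lambda\otimes\Lambda'$ along either map
$\Lambda'\to D$. The two pullbacks are identified by
$1+\varepsilon\nabla_\partial$.

The two images of $\xi$ in $P(R)$ lie above the same point of $Z(R)$. By
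Proposition \ref{torsor} they differ by an element of $\cG(R)$. By Step 1, the
two pullbacks of $\mathfrak h'$ to $D$ agree after inverting $p$. They are direct
summands, so they agree. Modulo $\varepsilon$, faithfully flat descent modulo
each power of $p$ now gives $\mathfrak h'=\mathfrak h_\Lambda\otimes\Lambda'$ for
a summand $\mathfrak h_\Lambda$ of $\End(M_\Lambda)$. The coefficient of
$\varepsilon$ then gives
$\nabla_\partial\mathfrak h_\Lambda\subseteq\mathfrak h_\Lambda$.

\textbf{Step 3: conclusion.} The space $\mathfrak h=\mathfrak h_\Lambda[1/p]$ is
stable under $\nabla$, and it is stable under $\varphi$ because $\mathfrak h_0$
is. By Proposition \ref{normal}, $\mathfrak u$ normalizes $\mathfrak h_0$. Hence
\[\mathfrak u=[\nu,\mathfrak u]\subseteq\mathfrak h_0\cap\mathfrak n=\mathfrak s .\]
By Lemma \ref{dieudonne}(3), $p^j\cK\subseteq\cL\subseteq\mathcal Y$ for some
$j$. An element $u\in\cU_n(R)$ lies in $1+p^nT_p\cH(R)$. If $n$ is large in terms
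of $j$ and $r$, this forces $\log u\in ap^j\cK(R)$, and so $u\in\cG(R)$.
\end{proof}

\subsection{Proof of Theorem \ref{continuous}.}\label{endproof}
Let $Z\subseteq C$ be closed and Hecke-stable. Its irreducible components of
dimension less than $\dim C$ form a closed Hecke-stable set. So it suffices to
rule out a nonempty $Z$ with $\dim Z<\dim C$.

We make three reductions. First, write $C=\pi(T\times\{m\})$ as in
\S\ref{igusa}(C). Pulling $Z$ back to $T$ and taking the image in $C_b$, we may
assume that $C=C_b$. Second, $Z$ is defined over the function field of some
$\F$-variety $S$. Its closure in $C_b\times S$ is Hecke-stable, and a general
closed fiber of the closure is nonempty of dimension $\dim Z$. So we may assume
that $k=\F$. Third, we may shrink $Z$ until it is minimal.

Take $P$, $\cG$ and $n$ as in Propositions \ref{torsor} and \ref{large}. Choose
$z\in P(\F)$, and let $(O,\mathfrak m)$ be the local ring of $C_b$ at its image.
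By \S\ref{igusa}(B), the local ring $O'$ of $\Ig$ at $z$ is perfect and
faithfully flat over $O$, and the map $u\mapsto uz$ identifies
$O'/\mathfrak mO'$ with $\cO(\cU)$.

Since $Z$ is smooth of smaller dimension than $C_b$, some
$t\in\mathfrak m\setminus\mathfrak m^2$ vanishes on $Z$. Since $P$ is reduced,
every root $t^{1/p^j}\in O'$ vanishes on $P$, and hence on $\cU_nz\subseteq P$.
The ideal of $\cU_n$ in $\cO(\cU)$ is finitely generated, because the
automorphism scheme of $\X[p^n]$ is of finite type. As $\cU$ has a single point,
this ideal is nilpotent. Taking $j$ large, we obtain
$t^{1/p}=(t^{1/p^j})^{p^{j-1}}\in\mathfrak mO'$. Therefore
\[t\in\mathfrak m^pO'\cap O=\mathfrak m^p,\]
which contradicts the choice of $t$. \qed

\section{Proof of the main theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the closure of $H^p(x)$ in $C=C(x)$. By Theorem \ref{continuous}, $Z$
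is a union of connected components of $C$. It contains the component through
$x$, which is one of the $C^m$ in \eqref{union}. So $Z$ meets the Hecke orbit of
Theorem \ref{discrete}(1), and therefore contains it. Hence $Z$ meets every
$C^m$, and so it contains $C\cap\cN^0$. This set is open in $C$ by
\eqref{union}, so $H^p(x)\cap\cN^0$ is dense in it. This proves (1). Part (2)
follows from \eqref{union} and Theorem \ref{discrete}(2).
\end{proof}

\appendix
\section{A counterexample to irreducibility}\label{app}

When $F$ is imaginary quadratic and $p$ splits in $F$, the second hypothesis of
\cite[Theorem 7.1]{Xia20} is condition (*). It asks that the Newton polygons at
the two primes above $p$ have no common slope.

\begin{prop}
Let $B=F=\Q(i)$ and $p=29$. There are a PEL datum of signature $(2,5)$, a
non-basic Newton stratum satisfying condition (*), an irreducible component
$\cN^0$ of it, and a $B$-hypersymmetric point $x_1\in\cN^0$ such that
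$C(x_1)\cap\cN^0$ has at least seven connected components.
\end{prop}

\begin{proof}
\textbf{Step 1: the family.} Write $p=\varpi\bar\varpi$ with $\varpi=5+2i$. For
$n=3,4$, let $A_n$ be the abelian variety over $\F$ attached by Honda--Tate
theory to the Weil $p^n$-number $\varpi\bar\varpi^{n-1}$. It has dimension $n$,
and $\End(A_n)\otimes\Q$ is a central division algebra of degree $n$ over $F$.
After an isogeny, $\Z[i]$ acts on $A_n$ and $A_n$ has a polarization of degree
prime to $p$. The group $X_n=A_n[\varpi^\infty]$ has dimension $1$ and height
$n$, and $A_n[\bar\varpi^\infty]$ is its dual.

The product $A_3\times A_4$ has slopes $1/3,1/4$ at $\varpi$ and $2/3,3/4$ at
$\bar\varpi$. So it is not basic, it satisfies (*), and it is $F$-hypersymmetric
by a count of dimensions. By Serre--Tate theory, a lift of $X_3\times X_4$ lifts
it to characteristic zero with its extra structure. The homology of the lift is a
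PEL datum whose variety $\Sh$ contains $A_3\times A_4$. The variety $\Sh$ is
defined over $\F_p$.

The kernel of Frobenius on $X_3\times X_4$ is $\alpha_p\times\alpha_p$. For
$c\in\mathbb G_m$, let $Y_c$ be the quotient of $X_3\times X_4$ by the copy of
$\alpha_p$ embedded through $(c,1)$. Modify $A_3\times A_4$ so that its
Barsotti--Tate group becomes $Y_c\times Y_c^\vee$. This gives a morphism
$c\mapsto x_c$ from $\mathbb G_m$ to a Newton stratum, and every $x_c$ is
hypersymmetric. Let $\cN^0$ be an irreducible component containing this curve,
and put $C=C(x_1)$.

\textbf{Step 2: automorphisms.} The group $\Aut(X_n)$ acts on $\alpha_p$ through
a surjection $g\mapsto\bar g$ onto $\F_{p^n}^\times$. The determinant of $g$ is
congruent modulo $p$ to the norm of $\bar g$. An automorphism of $Y_1$ preserves
the isoclinic subgroups $X_3$ and $X_4$. So it is a pair $(g,h)$ with
$\bar g=\bar h\in\F_{p^3}\cap\F_{p^4}=\F_p$, and its determinant is $\bar g^7$
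modulo $p$. This is trivial in the group $\Theta=\F_p^\times/(\F_p^\times)^7$,
which has order $7$.

For $c\in\F_{p^3}^\times$, a pair $(g,1)$ with $\bar g=c$ induces an isomorphism
$Y_1\cong Y_c$. So $x_c\in C\cap\cN^0$. As $c$ varies, the class of $\det g$
takes every value in $\Theta$.

\textbf{Step 3: a locally constant invariant.} On the top exterior power of the
contravariant Dieudonn\'e crystal of $A[\varpi^\infty]$, Frobenius divided by
$p^2$ is a unit-root structure. It defines a $\Z_p^\times$-torsor on $\Sh/\F_p$,
and hence a $\Theta$-torsor $\mathcal P$.

At a point over $\F_{p^s}$, the $F$-determinant of Frobenius is an element of
$\Z[i]$ with norm $p^{7s}$ and $\varpi$-adic valuation $2s$. So it equals
$p^{2s}\zeta\bar\varpi^{3s}$ with $\zeta^4=1$. Since $\zeta$ is a seventh power,
the Frobenius classes of $\mathcal P$ are those of a torsor pulled back from
$\F_p$. By Chebotarev's theorem, $\mathcal P$ is trivial over $\F$. Fix a
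trivialization.

For $y\in C$, an isomorphism $Y_1\cong A_y[\varpi^\infty]$ induces a map
$\mathcal P_{x_1}\to\mathcal P_y$, which is translation by some
$\theta(y)\in\Theta$. By Step 2, $\theta(y)$ does not depend on the isomorphism.
Over the perfect Igusa cover of $C$ there is a universal isomorphism, so $\theta$
is locally constant there. That cover is a closed surjection, so $\theta$ is
locally constant on $C$.

Along the curve $c\mapsto x_c$, the isogeny $X_3\times X_4\to Y_c$ gives a second
trivialization of $\mathcal P$. It differs from the first by a constant, since
$\mathbb G_m$ is connected. Hence $\theta(x_c)=(\det g)^{\pm1}$ for
$c\in\F_{p^3}^\times$, with $g$ as in Step 2 and a sign independent of $c$. So
$\theta$ takes seven values on $C\cap\cN^0$.
\end{proof}

\begin{thebibliography}{Cha05b}

\bibitem[AC18]{AC18} T.~Abe and D.~Caro, \emph{Theory of weights in $p$-adic
cohomology}, Amer. J. Math. 140 (2018).

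\bibitem[Bor91]{Bor91} A.~Borel, \emph{Linear algebraic groups}, 2nd ed.,
Springer, 1991.

\bibitem[Cha95]{Cha95} C.-L.~Chai, \emph{Every ordinary symplectic isogeny class
in positive characteristic is dense in the moduli}, Invent. Math. 121 (1995).

\bibitem[Cha05a]{Cha05a} C.-L.~Chai, \emph{Hecke orbits on Siegel modular
varieties}, Progr. Math. 235, Birkh\"auser, 2005.

\bibitem[Cha05b]{Cha05b} C.-L.~Chai, \emph{Monodromy of Hecke-invariant
subvarieties}, Pure Appl. Math. Q. 1 (2005).

\bibitem[CO11]{CO11} C.-L.~Chai and F.~Oort, \emph{Monodromy and irreducibility
of leaves}, Ann. of Math. 173 (2011).

\bibitem[CS17]{CS17} A.~Caraiani and P.~Scholze, \emph{On the generic part of the
cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).

\bibitem[DA20]{DA20} M.~D'Addezio, \emph{The monodromy groups of lisse sheaves
and overconvergent $F$-isocrystals}, Selecta Math. 26 (2020).

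\bibitem[DA23]{DA23} M.~D'Addezio, \emph{Parabolicity conjecture of
$F$-isocrystals}, Ann. of Math. 198 (2023).

\bibitem[DA26]{DA26} M.~D'Addezio, \emph{Crystals and the parabolicity
conjecture}, arXiv:2610.15521.

\bibitem[Del80]{Del80} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math.
IH\'ES 52 (1980).

\bibitem[dJ98]{dJ98} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups
and crystals in positive characteristic}, Invent. Math. 134 (1998).

\bibitem[Dri]{Dri} V.~Drinfeld, \emph{A stacky approach to crystals},
arXiv:1810.11853.

\bibitem[DvH]{DvH} M.~D'Addezio and P.~van Hoften, \emph{Hecke orbits on Shimura
varieties of Hodge type}, arXiv:2205.10344.

\bibitem[Dwo60]{Dwo60} B.~Dwork, \emph{On the rationality of the zeta function of
an algebraic variety}, Amer. J. Math. 82 (1960).

\bibitem[Ete02]{Ete02} J.-Y.~\'Etesse, \emph{Descente \'etale des $F$-isocristaux
surconvergents et rationalit\'e des fonctions $L$ de sch\'emas ab\'eliens}, Ann.
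Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem[Fon82]{Fon82} J.-M.~Fontaine, \emph{Sur certains types de
repr\'esentations $p$-adiques du groupe de Galois d'un corps local; construction
d'un anneau de Barsotti--Tate}, Ann. of Math. 115 (1982).

\bibitem[Ked05]{Ked05} K.~S.~Kedlaya, \emph{More \'etale covers of affine spaces
in positive characteristic}, J. Algebraic Geom. 14 (2005).

\bibitem[Ked06]{Ked06} K.~S.~Kedlaya, \emph{Fourier transforms and $p$-adic
``Weil II''}, Compos. Math. 142 (2006).

\bibitem[Kot92]{Kot92} R.~Kottwitz, \emph{Points on some Shimura varieties over
finite fields}, J. Amer. Math. Soc. 5 (1992).

\bibitem[KS]{KS} A.~Kret and S.~W.~Shin, \emph{$H^0$ of Igusa varieties via
automorphic forms}, arXiv:2102.10690.

\bibitem[Man05]{Man05} E.~Mantovan, \emph{On the cohomology of certain PEL-type
Shimura varieties}, Duke Math. J. 129 (2005).

\bibitem[Oor04]{Oor04} F.~Oort, \emph{Foliations in moduli spaces of abelian
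varieties}, J. Amer. Math. Soc. 17 (2004).

\bibitem[PR94]{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and
number theory}, Academic Press, 1994.

\bibitem[San81]{San81} J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des
groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math.
327 (1981).

\bibitem[SW13]{SW13} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible
groups}, Camb. J. Math. 1 (2013).

\bibitem[Tsu23]{Tsu23} N.~Tsuzuki, \emph{Minimal slope conjecture of
$F$-isocrystals}, Invent. Math. 231 (2023).

\bibitem[vdPS]{vdPS} M.~van der Put and M.~Singer, \emph{Galois theory of
difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem[vH24]{vH24} P.~van Hoften, \emph{On the ordinary Hecke orbit
conjecture}, Algebra Number Theory 18 (2024).

\bibitem[vHX]{vHX} P.~van Hoften and L.~X.~Xiao, \emph{Monodromy and
irreducibility of Igusa varieties}, arXiv:2102.09870.

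\bibitem[Xia20]{Xia20} L.~X.~Xiao, \emph{On the Hecke orbit conjecture for PEL
type Shimura varieties}, arXiv:2006.06859.

\end{thebibliography}

\end{document}
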